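\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{Simple closed curves, Turaev's cobracket\\ and the collar lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chas and Krongold proved that, on an oriented surface with boundary, a free homotopy class $\VV$ is a power of a simple curve exactly when the Turaev cobracket of $\VV^3$ vanishes. They also proved that, for nonpower $\VV$ and $p\ge4$, the number of terms in the cobracket of $\VV^p$ is $2p^2$ times the self-intersection number of $\VV$. We give a short proof of both statements that uses no combinatorics of words: two cancelling terms would force two lifts of a closed geodesic to be closer than the collar lemma allows. The proof applies to closed surfaces as well.
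\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{\emph{Mathematics Subject Classification:} Primary 57K20, Secondary 17B62.}}

\section{Introduction}

The cobracket $\Delta$, introduced by Turaev in \cite{T}, cuts a closed curve on an oriented surface at each self-intersection point and records, with a sign, the two resulting loops. It vanishes on powers of simple curves, and Turaev asked whether it vanishes on any other class.

Chas \cite{C} found that it does in positive genus, and Le Donne \cite{LD} proved that it does not in genus zero. Chas and Krongold \cite{CK} showed that, on surfaces with boundary, the lost information is recovered by taking powers. The purpose of this note is to give a simpler proof of their theorem. The boundary plays no role in it, so we include closed surfaces, for which the statement is new as far as we know.

\begin{main}
Let $\VV$ be a non-trivial free homotopy class on a compact oriented surface, with or without boundary.
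\begin{enumerate}
\item[(1)] For each $p\ge3$, the class $\VV$ contains a power of a simple curve if and only if $\Delta(\VV^p)=0$.
\item[(2)] If $\VV$ is nonpower and $p\ge4$, then $\Delta(\VV^p)$ has exactly $2p^2\sss(\VV)$ terms, counted with multiplicity, where $\sss(\VV)$ is the self-intersection number.
\end{enumerate}
\end{main}

Our tool is the collar lemma. Represent a nonpower class by a closed geodesic $\gamma$ of length $L$. Each factor of each term of $\Delta(\VV^p)$ is a loop that follows $\gamma$ and closes up with one corner. The sign of the term says on which side of its axis a lift of this loop lies. So two cancelling terms give two lifts of $\gamma$ on opposite sides of one axis. If one of the loops goes twice around $\gamma$, these lifts can be made to face each other across a stretch of the axis longer than $L$. The collar lemma forbids this.

The proof in \cite{CK} rests on the theory of linked pairs of \cite{C}, including the theorems that linked pairs compute the cobracket and count self-intersections. It then compares cyclic words case by case. We keep its plan, which is to expand $\Delta(\VV^p)$ and study the factors that make two full turns, but we need none of that theory. We also ask for less: instead of proving that the terms are distinct, we prove only that equal terms have equal signs. Apart from elementary facts about hyperbolic surfaces, the one result we quote is that $\Delta$ is well defined.

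Several ingredients come from earlier work. Cancelling terms of the Goldman bracket were compared along a common axis by Chas and Gadgil \cite{CG} and by Chas and Kabiraj \cite{CKa1}. In \cite{CKa2}, Chas and Kabiraj describe the cobracket by geodesic loops with one corner, and show that cancelling terms have equal angles. The identity behind Lemma~\ref{length} is their length formula for such loops. The collar lemma for non-simple geodesics goes back to Beardon \cite[\S11.6]{Be} and Basmajian \cite{Ba}; see Neumann-Coto and Scott \cite{NS} for related arguments about pairs of lifts. Our contribution is Proposition~\ref{key}, which applies it to the cobracket.

The note is arranged as follows. Subsection~\ref{notation} lists the terms of the cobracket of a power. Subsection~\ref{nothomotopic} shows that certain loops of opposite signs are not homotopic, and Section~\ref{proof} deduces the Main Theorem. Known material is left to the appendices: Appendix~\ref{cobracket} recalls the cobracket, and Appendix~\ref{collarapp} contains a short proof of the collar lemma.

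\section{The Turaev cobracket on powers of a closed geodesic}

\subsection{Definitions and notation}\label{notation}

Let $\Sigma$ be a compact, connected, oriented surface. Closed curves are oriented and lie in the interior of $\Sigma$. Let $\V$ be the real vector space with basis the non-trivial free homotopy classes. We write $[\gamma]\in\V$ for the class of $\gamma$, with $[\gamma]=0$ if $\gamma$ is contractible. A non-trivial class is \emph{nonpower} if it is not of the form $\WW^q$ with $q\ge2$. The \emph{self-intersection number} $\sss(\VV)$ is the least number of double points of an immersed curve in $\VV$ whose self-intersections are transverse double points. The number of terms of an element of $\V\otimes\V$, counted with multiplicity, is its \emph{Manhattan norm} $\MM$, the sum of the absolute values of its coefficients in the basis of tensor products of classes.

Let $\gamma\colon\R/L\Z\to\Sigma$ be an immersion. A \emph{crossing} of $\gamma$ is an ordered pair $x=(a,b)$ of distinct parameters with $\gamma(a)=\gamma(b)$. Call $\gamma$ \emph{transverse} if $(\gamma'(a),\gamma'(b))$ is a basis at every crossing, and let the \emph{sign} $\eps(x)=\pm1$ be the orientation of this basis. The reversed crossing $\bar x=(b,a)$ has the opposite sign. A transverse curve has a finite, even number of crossings, which we denote by $2n(\gamma)$. For $k\ge0$, choose representatives with $a<b<a+L$ and put
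\[
\gamma_{x,k}=\gamma|_{[a,\,b+kL]}.
\]
This loop starts at $a$, makes $k$ full turns around $\gamma$, and continues to $b$.

A small perturbation turns a transverse curve into one with exactly $n(\gamma)$ double points and no other self-intersections. It changes neither the signs nor the classes $[\gamma_{x,k}]$. In particular, $\sss([\gamma])\le n(\gamma)$.

The following formula appears in combinatorial form in \cite[\S2]{CK}; see also \cite[\S3]{CKa2}.

\begin{prop}\label{formula}
If $\gamma$ is a transverse curve in a non-trivial class $\VV$ and $p\ge1$, then
\begin{equation}\label{delta}
\Delta(\VV^p)=\sum_{x}\ \sum_{j+k=p-1}p\,\eps(x)\,[\gamma_{x,j}]\otimes[\gamma_{\bar x,k}],
\end{equation}
where $x$ runs over the crossings of $\gamma$ and $j,k\ge0$.
\end{prop}

\begin{proof}
We may assume that all self-intersections are double points. Each double point gives two crossings $x$ and $\bar x$, so for $p=1$ this is the definition of $\Delta$.

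In general, draw $p$ parallel copies of $\gamma$, numbered from left to right. Reconnect them in a small box away from the double points, so that copy $i$ leads into copy $i+1$ and copy $p$ returns to copy $1$ across the other $p-1$ strands. The resulting curve represents $\VV^p$. The returning strand crosses the other strands all in the same direction, so the box contributes
\[
\pm\sum_{i=1}^{p-1}\big(\VV^i\otimes\VV^{p-i}-\VV^{p-i}\otimes\VV^i\big)=0.
\]
Outside the box, each crossing $x=(a,b)$ gives $p^2$ crossings of sign $\eps(x)$, one for each choice of a copy at $a$ and a copy at $b$. Starting from any of the $p$ copies at $a$, the curve reaches the copies at $b$ after $j=0,1,\dots,p-1$ full turns. In each case the complementary loop makes $p-1-j$ full turns.
\end{proof}

\subsection{Certain loops are not homotopic}\label{nothomotopic}

Assume that $\chi(\Sigma)<0$. Write the interior of $\Sigma$ as $\HH/\Gamma$, where $\HH$ is the upper half-plane and every non-trivial element of $\Gamma\subset\mathrm{PSL}_2(\R)$ is hyperbolic. Thus $\Gamma$ acts freely, and the translation length $\lambda$ of $h\in\Gamma$ satisfies $|\tr h|=2\cosh(\lambda/2)\ge2$. We change coordinates on $\HH$ by orientation-preserving isometries when convenient. A \emph{line} is a complete geodesic in $\HH$. Let $A$ be the imaginary axis, and let $D_t=\mathrm{diag}(e^{t/2},e^{-t/2})$ be the translation $z\mapsto e^tz$ along it.

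Fix a nonpower class and let $\gamma\colon\R/L\Z\to\HH/\Gamma$ be its unit speed geodesic. A \emph{lift} of $\gamma$ is a line lying over it. Both translations of length $L$ along a lift belong to $\Gamma$.

The geodesic $\gamma$ is transverse. Indeed, equal tangent vectors at a crossing $(a,b)$ would make it a proper power. Opposite ones would give $\gamma(a+t)=\gamma(b-t)$ for all $t$, and hence $\gamma'((a+b)/2)=0$. Each loop $\gamma_{x,k}$ lifts to a geodesic segment of length greater than $kL\ge0$, so it is not contractible.

\begin{lem}\label{length}
Let $h\in\Gamma$. If some lift of $\gamma$ contains two points $z$ and $hz$ at distance $T\ge2L$, then the translation length $\lambda$ of $h$ is at least $2L$.
\end{lem}

\begin{proof}
Choose coordinates with $z=i$ and $hz=e^Ti$. Then $D_L\in\Gamma$, and $h=D_TR$ with $R\in\mathrm{SO}(2)$. If $c$ is the absolute value of the diagonal entries of $R$, then $|\tr(D_tR)|=2c\cosh(t/2)$ for all $t$. Since $D_{T-2L}R=D_L^{-2}h$ lies in $\Gamma$, we have $c\cosh(T/2-L)\ge1$. Therefore
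\[
\cosh(\lambda/2)=c\cosh(T/2)\ge c\cosh(T/2-L)\cosh L\ge\cosh L.\qedhere
\]
\end{proof}

Let $B$ be the line with endpoints $1$ and $e^L$, and let $w$ be the distance from $A$ to $B$. The collar lemma (Lemma~\ref{collar}) states that \emph{the distance between two lifts of $\gamma$ is either $0$ or at least $2w$.}

\begin{prop}\label{key}
Let $x$ and $y$ be crossings of $\gamma$ with opposite signs. If $j\ge2$ and $k\ge0$, then $[\gamma_{x,j}]\ne[\gamma_{y,k}]$.
\end{prop}

\begin{proof}
Suppose that the two loops are freely homotopic. Then there is a single $h\in\Gamma$ such that each loop lifts to a geodesic segment running from some point to its image under $h$. The first segment is longer than $2L$. By Lemma~\ref{length}, we may choose coordinates in which $h=D_\lambda$ with $\lambda\ge2L$.

\emph{The side of $A$ determines the sign.} Take either segment, running from $z$ to $hz$, and let $(a,b)$ be its crossing. Let $\ell$ be the lift of $\gamma$ that extends it, directed from an endpoint $u$ to an endpoint $v$. At $hz$, the tangent vectors of $h\ell$ and $\ell$ project to $\gamma'(a)$ and $\gamma'(b)$. So $h\ell$ crosses $\ell$, with sign $\eps(a,b)$.

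A line can cross its image under the dilation $h$ only if its endpoints are real numbers that are both positive or both negative. The modulus is monotone along such a semicircle, and $|z|<|hz|$, so $|u|<|v|$. As the endpoints of $\ell$ and $h\ell$ alternate,
\begin{equation}\label{order}
|u|<e^\lambda|u|<|v|<e^\lambda|v|.
\end{equation}
Hence the cyclic order of these four endpoints, and with it the sign $\eps(a,b)$, depends only on the side of $A$ on which $\ell$ lies.

\emph{Lifts on opposite sides are too close.} Since $\eps(x)\ne\eps(y)$, we obtain a lift $\ell$ with positive endpoints $u,v$ and a lift $\ell'$ with negative endpoints $-u',-v'$. By \eqref{order}, $v>e^\lambda u$ and $v'>e^\lambda u'$. Replace $\ell'$ by its image under a power of $h$ so that $e^{-\lambda/2}\le u'/u\le e^{\lambda/2}$, and rescale so that $\max(u,u')=1$. Then
\[
u,u'\le1\qquad\text{and}\qquad v,v'>e^{\lambda/2}\ge e^L.
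\]
Thus $\ell$ separates $A$ from $B$, and $\ell'$ separates $A$ from the mirror image $B'$ of $B$ in $A$ (Figure~\ref{picture}). The point $P\in A$ nearest to $B$ is at distance $w$ from both $B$ and $B'$, so it is at distance less than $w$ from both $\ell$ and $\ell'$. The distance between $\ell$ and $\ell'$ is therefore less than $2w$. It is positive, because these lines are disjoint and share no endpoint. This contradicts the collar lemma.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.2]
\draw (-5.4,0)--(3.7,0);
\draw (0,0)--(0,2.2) node[above]{$A$};
\draw[thick] (3.2,0) arc (0:180:1.3);
\draw[thick] (-1,0) arc (0:180:2);
\draw[dashed] (2,0) arc (0:180:0.5);
\draw[dashed] (-1,0) arc (0:180:0.5);
\fill (0,1.414) circle (1.3pt) node[right]{$P$};
\node at (2.85,1.25) {$\ell$};
\node at (-4.55,1.65) {$\ell'$};
\node at (1.9,0.65) {$B$};
\node at (-1.95,0.65) {$B'$};
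\node at (0.6,-0.28) {$u$};
\node at (1,-0.25) {$1$};
\node at (2,-0.22) {$e^L$};
\node at (3.2,-0.28) {$v$};
\node at (-1,-0.25) {$-u'$};
\node at (-5,-0.25) {$-v'$};
\end{tikzpicture}
\caption{The two lifts given by a pair of cancelling terms (here $u'=1$).}\label{picture}
\end{figure}

\section{Simple curves and self-intersection numbers}\label{proof}

We restate the result in symbols and prove it.

\begin{main}
Let $\VV$ be a non-trivial class on $\Sigma$.
\begin{enumerate}
\item[(1)] For each $p\ge3$, the class $\VV$ contains a power of a simple curve if and only if $\Delta(\VV^p)=0$.
\item[(2)] If $\VV$ is nonpower and $p\ge4$, then $\MM(\Delta(\VV^p))=2p^2\sss(\VV)$.
\end{enumerate}
\end{main}

\begin{proof}
A simple curve has no crossings, so $\Delta$ vanishes on all its powers by \eqref{delta}. This is one direction of (1). It also settles the sphere, disk, annulus and torus, where every nonpower class is simple and every non-trivial class is a power of one. Assume from now on that $\chi(\Sigma)<0$.

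Let $\VV$ be nonpower, with geodesic $\gamma$. Since no loop $\gamma_{x,k}$ is contractible, \eqref{delta} writes $\Delta(\VV^p)$ as a sum of $2p\,n(\gamma)$ summands, each equal to $\pm p$ times a basis element. We claim:
\begin{quote}
$(*)$\quad If the summand indexed by $(x,j,k)$ has $j\ge2$ or $k\ge2$, then every summand with the same basis element has the same sign.
\end{quote}
Indeed, suppose that $[\gamma_{x,j}]\otimes[\gamma_{\bar x,k}]=[\gamma_{y,j'}]\otimes[\gamma_{\bar y,k'}]$. If $j\ge2$, Proposition~\ref{key} applied to the first factors gives $\eps(x)=\eps(y)$. If $k\ge2$, applied to the second factors it gives $\eps(\bar x)=\eps(\bar y)$, which is the same conclusion.

If $p\ge4$, then $j+k\ge3$, so $(*)$ applies to every summand and
\[
\MM(\Delta(\VV^p))=2p^2n(\gamma)\ge2p^2\sss(\VV).
\]
The opposite inequality $\MM(\Delta(\VV^p))\le2p^2\sss(\VV)$ follows from \eqref{delta}, applied to a representative with $\sss(\VV)$ double points. This proves (2).

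If $p\ge3$ and $\gamma$ has a crossing, then $(*)$ applies to a summand with $j=p-1$, so $\Delta(\VV^p)\ne0$. Finally, an arbitrary non-trivial class is $\WW^q$ with $\WW$ nonpower and $q\ge1$. If $p\ge3$ and $\Delta(\WW^{qp})=0$, then by what we have just shown the geodesic in $\WW$ has no crossings, and so it is simple. This completes the proof of (1).
\end{proof}

\begin{rem}
The proof shows that $n(\gamma)=\sss(\VV)$, so the fact that geodesics minimize self-intersection was not needed. For $p=3$, claim $(*)$ covers two thirds of the summands and gives $12\,\sss(\VV)\le\MM(\Delta(\VV^3))\le18\,\sss(\VV)$ for nonpower $\VV$. The argument does not decide whether (1) holds for $p=2$, a statement supported by the computer experiments reported in \cite{CK}.
\end{rem}

\appendix

\section{Turaev's cobracket}\label{cobracket}

Let $\gamma$ be an immersed closed curve on $\Sigma$ whose self-intersections are transverse double points. A double point $Q$ cuts $\gamma$ into two loops $\gamma_Q^1$ and $\gamma_Q^2$, numbered so that their initial tangent vectors form a positive basis.

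\begin{theo}[Turaev \cite{T}]
The element
\[
\Delta([\gamma])=\sum_Q\Big([\gamma_Q^1]\otimes[\gamma_Q^2]-[\gamma_Q^2]\otimes[\gamma_Q^1]\Big)
\]
of $\V\otimes\V$ depends only on the free homotopy class of $\gamma$.
\end{theo}

The linear extension $\Delta\colon\V\to\V\otimes\V$ is the \emph{Turaev cobracket}.

\section{The collar lemma}\label{collarapp}

We keep the notation of Subsection~\ref{nothomotopic}. The constant $w$ is the usual collar width, given by $\sinh w\,\sinh(L/2)=1$, but its value is not needed.

\begin{lem}[see \cite{Ba,Be}]\label{collar}
The distance between two lifts of $\gamma$ is either $0$ or at least $2w$.
\end{lem}

\begin{proof}
Suppose that two lifts $\ell$ and $\ell'$ are at a distance strictly between $0$ and $2w$. Let $m$ be the perpendicular bisector of the shortest segment joining them. The reflection $\rho$ in $m$ exchanges $\ell$ and $\ell'$. Choose coordinates in which $\ell=A$ and $m$ has endpoints $1$ and $v>1$. Since $m$ is closer to $A$ than $B$ is, $v>e^L$.

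The translation $g=D_L$ belongs to $\Gamma$. So does $\rho g\rho$, which is a translation of length $L$ along $\ell'$. The endpoints of $m$ and $gm$ alternate, because $1<e^L<v<e^Lv$. Hence there is a point $z\in m$ with $gz\in m$, and then $\rho g\rho(z)=g(z)$. As $\Gamma$ acts freely, $\rho g\rho=g$. This is absurd, since the two translations have different axes.
\end{proof}

\end{document}
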